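\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{latexsym}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf #1}}
\newcommand{\proofend}{\hspace*{\fill}$\Box$\par\smallskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\herdisc}{herdisc}
\DeclareMathOperator{\vecdisc}{vecdisc}
\DeclareMathOperator{\hervecdisc}{hervecdisc}
\DeclareMathOperator{\detlb}{detlb}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\vol}{vol}

\title{Hereditary discrepancy is almost stable under adding a set}
\author{Claude}
\date{Autonomous unpublished manuscript}

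\begin{document}

\maketitle

\begin{abstract}
In 2005 Kim, Matou\v{s}ek, and Vu showed that adding one set to a set
system on $n$ points multiplies its hereditary discrepancy by at most
$O(\log n)$. It has been open whether a constant factor suffices.
We reduce their bound to $O(\log^* n)$, both for set systems and for
real matrices. For matrices we also settle the question, in the negative:
there are matrices of hereditary discrepancy at most $1$ whose hereditary
discrepancy becomes arbitrarily large when a single row of ones is
appended. The example stacks many lattice obstructions, each certified by
the determinant bound. For hereditary vector discrepancy,
semidefinite duality shows that the factor is at most $\sqrt5$.
For set systems, the gap between a constant and $\log^* n$ remains.
\end{abstract}

\section{Introduction}

Let $A$ be a real $m\times n$ matrix. By a \emph{coloring} of a set
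$S\subseteq[n]$ we mean a vector $\chi\in\{-1,0,1\}^n$ whose support is
exactly $S$. The \emph{hereditary discrepancy} of $A$ is
$$
\herdisc(A):=\max_{S\subseteq[n]}\
\min_{\chi\text{ a coloring of }S}\|A\chi\|_\infty .
$$
For a set system $\FF$ on $[n]$, one takes $A$ to be the incidence matrix.
See \cite{BN26} for background.

S\'os asked how this quantity behaves under unions (see \cite{LSV86}).
An example of Hoffman shows that the union of two set systems of
hereditary discrepancy $1$ can have unbounded discrepancy.
Matou\v{s}ek \cite{Mat13} proved that the loss is only polylogarithmic
in $m$ and $n$, and Jiang and Reis \cite{JR22} sharpened his factor to
$O(\sqrt{\log m\log n}\,)$.

In Hoffman's example both systems have many sets, and it says nothing about
the simplest change one can make to a set system: adding one set.
Here the best known result has been the following.

\begin{theorem}[Kim, Matou\v{s}ek, and Vu \cite{KMV05}]
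If $\FF$ is a system of nonempty subsets of $[n]$, $\FF\ne\emptyset$, and
$X\subseteq[n]$, then $\herdisc(\FF\cup\{X\})=O(\log n)\cdot\herdisc(\FF)$.
\end{theorem}

This leaves open whether any dependence on $n$ is needed. The same question
makes sense for a matrix $A$ and a new row $a$, where the new row by itself has
hereditary discrepancy $\|a\|_\infty$. We are not aware of later progress
on either version.

Our first result replaces the logarithm by the iterated logarithm
$\log^* n$, the number of times one has to apply $\log_2$ to $n$ in order to
get a number not exceeding~$1$.

\begin{theorem}\label{t:upper}
Let $A$ be a real matrix with $n\ge2$ columns, let $a\in\R^n$, and let
$D:=\max(\herdisc(A),\|a\|_\infty)$. Then every $S\subseteq[n]$ has a coloring
$\chi$ with
$$
\|A\chi\|_\infty=O(D\log^* n)\qquad\text{and}\qquad |a^T\chi|=O(D).
$$
In particular, adding one set to a set system (containing a nonempty set)
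multiplies its hereditary discrepancy by at most $O(\log^* n)$.
\end{theorem}

Such a bound may suggest that the truth is a constant. For matrices it is not.

\begin{theorem}\label{t:lower}
For every $K$ there is a real matrix $A$ with $\herdisc(A)\le1$ such that
the matrix obtained from $A$ by appending the row $(1,1,\ldots,1)$ has
hereditary discrepancy at least~$K$.
\end{theorem}

So the price of asking for two color classes of equal size is unbounded,
yet it grows no faster than $\log^* n$. The matrices in
Theorem~\ref{t:lower} are not $0/1$ matrices, and we do not know how to turn
them into set systems. Thus we settle the question for matrices, while for set
systems we only narrow it down to the range between a constant and $\log^* n$.
Theorem~\ref{t:lower} shows that a constant bound for set systems, if
true, must use more than the fact that $x\mapsto\|Ax\|_\infty$ is a seminorm.

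\heading{Determinants and dual certificates. }
The approach of \cite{Mat13} compares
hereditary discrepancy with two better behaved quantities. One is the
\emph{determinant bound} $\detlb(A)$ of Lov\'asz, Spencer, and Vesztergombi
\cite{LSV86}, the maximum of $|\det B|^{1/k}$ over all $k$ and all $k\times k$
submatrices $B$. The other is the \emph{hereditary vector discrepancy}
$\hervecdisc(A)$, defined like $\herdisc(A)$ but with unit vectors in place of
the signs $\pm1$. Matou\v{s}ek extracts a large square submatrix from a
dual certificate for the vector discrepancy by the Binet--Cauchy formula, and he
shows that determinants are stable under unions. In particular, after
appending a row $a$ the determinant bound is at most
$2\max(\detlb(A),\|a\|_\infty)$. His dual certificate also answers our
question for the vector discrepancy.

\begin{theorem}\label{t:vec}
If $A'$ is obtained from $A$ by appending a row $a$, then
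$$
\hervecdisc(A')\le\sqrt5\,\max\bigl(\hervecdisc(A),\|a\|_\infty\bigr).
$$
\end{theorem}

Thus no single determinant and no single dual certificate can prove
Theorem~\ref{t:lower}. As in Hoffman's example, obstructions of many
different sizes have to add up. We obtain each of them from the determinant
bound and the Binet--Cauchy formula, applied to a lattice that comes from a sparse
code (Section~\ref{s:lattice}). They are then coupled so that most of them can be
removed by making one color class much larger than the other, and in no other
way (Section~\ref{s:example}).

In the proof of Theorem~\ref{t:upper} we pass from a dual
description to a small square submatrix, and then apply the hereditary assumption to
its columns. Here the dual description is over $\F_2$, and it comes from the
following theorem of additive combinatorics (also see the
exposition \cite{Lov15}).

\begin{theorem}[Sanders \cite{San12}]\label{t:sanders}
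Let $\CA\subseteq\F_2^n$ have at least $\alpha2^n$ elements, where
$0<\alpha\le\frac12$. Then $\CA+\CA+\CA+\CA$ contains a linear subspace
of codimension $O(\log^4(1/\alpha))$.
\end{theorem}

This gives integer vectors with the right parities, but their entries
may exceed $1$ in absolute value. We convert them into colorings by setting
aside spare vertices for later corrections, in the spirit of the absorbing method of
R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS06}.

\section{A dual argument for the vector discrepancy}

Let $a_1,\ldots,a_m$ be the rows of $A$. The \emph{vector discrepancy}
$\vecdisc(A)$ is the minimum of $\max_i\|\sum_j a_{ij}u_j\|_2$ over all unit
vectors $u_1,\ldots,u_n\in\R^n$, and $\hervecdisc(A)$ is its maximum over
all submatrices formed by some of the columns. By \cite[Section~2]{Mat13},
we have $\vecdisc(A)\ge D$ exactly if there are $w_1,\ldots,w_m\ge0$ with
$\sum_i w_i\le1$ and reals $z_1,\ldots,z_n$ with $\sum_j z_j\ge D^2$
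such that
\begin{equation}\label{e:dual}
\sum_i w_i(a_i^Tx)^2\ge\sum_j z_jx_j^2\qquad\text{for all }x\in\R^n.
\end{equation}
(This is stated there for incidence matrices, but the proof does not use that
the entries are $0$ or~$1$.)

\heading{Proof of Theorem~\ref{t:vec}. }
Let $h:=\max(\hervecdisc(A),\|a\|_\infty)$. It suffices to show
$\vecdisc(A')\le\sqrt5h$, since the same argument applies to every set of columns.
Write $a_0:=a$, and take a certificate (\ref{e:dual}) for $A'$, with weights
$w_0,\ldots,w_m$ and with $\sum_jz_j\ge\vecdisc(A')^2$.
All entries of $A'$ are at most $h$ in absolute value, so the choice $x=e_j$
gives $z_j\le h^2$.

Let $J:=\{j:z_j>0\}$. For $x$ supported on $J$ we substitute
$\xi_j:=\sqrt{z_j}\,x_j$. The form $q(\xi):=\sum_{i\ge1}w_i(a_i^Tx)^2$
is positive semidefinite, and $q(\xi)\ge\|\xi\|_2^2$ whenever $a^Tx=0$.
So $q$ has at most one eigenvalue below $1$, and there is a unit vector
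$v\in\R^J$ such that $q(\xi)\ge\|\xi\|_2^2-(v^T\xi)^2$ for all $\xi$.

We partition $J$ into a single index and two sets $J_1,J_2$, each carrying at most
half of $\sum_jv_j^2$. For $\xi$ supported on $J_\ell$ we have
$q(\xi)\ge\frac12\|\xi\|_2^2$. Hence $w_1,\ldots,w_m$ and the numbers $z_j/2$
form a certificate for the columns of $A$ indexed by $J_\ell$, and so
$\sum_{j\in J_\ell}z_j\le2h^2$. Altogether $\sum_jz_j\le5h^2$.
\proofend

\section{Three ways of halving}

The first tool cuts a set into two parts that look alike.

\begin{lemma}\label{l:kneser}
Suppose that every subset of a finite set $S$ has one of $q$ labels. Then
there are disjoint $S_1,S_2\subseteq S$ with the same label such that
$|S\setminus(S_1\cup S_2)|\le q+1$.
\end{lemma}

\heading{Proof. }
If $|S|\le q+1$, take $S_1=S_2=\emptyset$. Otherwise let
$k:=\lfloor(|S|-q+1)/2\rfloor\ge1$, so that $|S|-2k\in\{q-1,q\}$.
By Lov\'asz's theorem on Kneser graphs \cite{Lov78}, at least
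$|S|-2k+2>q$ labels are needed if disjoint $k$-element subsets of $S$ are
always to get different labels.
\proofend

The next two lemmas are standard. The first is a form of recursive
multicoloring (compare \cite{DS03}), and the second is the rounding
argument of \cite{LSV86}. In both, $W$ is a finite set and $\|\cdot\|$ is a
seminorm on $\R^W$. An integer vector is \emph{odd on $S$} if $S$ is exactly
the set of its odd coordinates.

\begin{lemma}\label{l:split}
Suppose that every subset of $W$ has a coloring $\chi$ with $\|\chi\|\le1$.
Then for every $h\ge0$, every $u\in\Z^W$ is a sum of $2^h$ integer vectors
$u_i$ with
$$
\|u_i-2^{-h}u\|\le1\qquad\text{and}\qquad\|u_i-2^{-h}u\|_\infty<1 .
$$
In particular, if $u$ is a coloring, then the $u_i$ are its restrictions
to the parts of a partition of its support.
\end{lemma}

\heading{Proof. }
Write $u=\frac12(u+\chi)+\frac12(u-\chi)$, where $\chi$ is a coloring of the
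set of odd coordinates of $u$ with $\|\chi\|\le1$, and repeat this with both
summands. After $h$ rounds both deviations are at most
$\frac12+\cdots+2^{-h}<1$.
\proofend

\begin{lemma}\label{l:round}
Suppose that for every $S\subseteq W$ there is $u_S\in\Z^W$ that is odd on $S$
and has $\|u_S\|\le\gamma$. Then $\inf_{z\in\Z^W}\|y-z\|\le\gamma$ for every
$y\in\R^W$.
\end{lemma}

\heading{Proof. }
By continuity we may assume $y\in2^{-h}\Z^W$ for some $h$. If $2^hy$ is odd on
$S$, then $y+2^{-h}u_S\in2^{-h+1}\Z^W$. After $h$ such steps we are in $\Z^W$,
and we have moved by at most $\gamma(2^{-h}+\cdots+\frac12)$.
\proofend

\section{Proof of Theorem~\ref{t:upper}}

We may assume $D>0$. Put $N(x):=\|Ax\|_\infty/D$ and $\varphi(x):=a^Tx/D$.
Then every set has a coloring with $N\le1$, and for every $j$ we have
$N(e_j)\le1$ and $|\varphi(e_j)|\le1$.

Let us call a set $W\subseteq[n]$ \emph{$(c,s)$-balanced} if every subset of $W$
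has a coloring $\chi$ with $N(\chi)\le c$ and $|\varphi(\chi)|\le s$.
We call a set \emph{$M$-rich} if it has a coloring $x$ with $N(x)\le1$ and
$|\varphi(x)|\ge M$. Lemma~\ref{l:kneser} already allows us to take the square
root of the error in~$\varphi$.

\begin{lemma}\label{l:sqrt}
If $W$ is $(c,s)$-balanced and $s\ge1$, then $W$ is $(3c,5\sqrt s\,)$-balanced.
\end{lemma}

\heading{Proof. }
For every $T\subseteq W$ fix a coloring $\chi_T$ as in the definition. Cut
$[-s,s]$ into $q:=\lceil2\sqrt s\,\rceil$ intervals of length at most
$\sqrt s$, and label $T$ by the interval containing $\varphi(\chi_T)$. Given
$S\subseteq W$, take $S_1,S_2$ from Lemma~\ref{l:kneser} and let $R$ be the rest
of $S$. The coloring $\chi_{S_1}-\chi_{S_2}+\chi_R$ has $N\le3c$ and
$|\varphi|\le\sqrt s+q+1\le5\sqrt s$.
\proofend

If we allow small integers instead of signs, the error drops much faster.

\begin{lemma}\label{l:integer}
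Let $W$ be $(c,s)$-balanced, $s\ge2$. For every $y\in\R^W$ there is
$z\in\Z^W$ with
$$
N(y-z)\le10c,\qquad \|y-z\|_\infty\le10,\qquad|\varphi(y-z)|=O(\log^4s).
$$
\end{lemma}

\heading{Proof. }
Fix the colorings $\chi_T$ as before, and identify the subsets of $W$ with the
vectors of $\F_2^W$. The integer $\lfloor\varphi(\chi_T)\rfloor$ takes at most
$2s+2$ values, so it is constant on a family $\CA$ of density at least
$1/(2s+2)$. By Theorem~\ref{t:sanders}, $\CA+\CA+\CA+\CA$ contains the kernel of an
$r\times|W|$ matrix of rank $r$ over $\F_2$, with $r=O(\log^4s)$.

Choose $r$ columns of this matrix that form a nonsingular submatrix. Every vector
can be moved into the kernel by changing only these coordinates. So every
$S\subseteq W$ is a symmetric difference
$T_1\triangle T_2\triangle T_3\triangle T_4\triangle Z$, where
$T_1,\ldots,T_4\in\CA$ and $|Z|\le r$. The vector
$$
u_S:=\chi_{T_1}+\chi_{T_2}-\chi_{T_3}-\chi_{T_4}+\chi_Z
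$$
is odd on $S$, and $N(u_S)\le5c$, $\|u_S\|_\infty\le5$, and
$|\varphi(u_S)|\le r+2$. It remains to apply Lemma~\ref{l:round}, with $\gamma=5$,
to the seminorm $\max\bigl(N(x)/c,\,\|x\|_\infty,\,5|\varphi(x)|/(r+2)\bigr)$.
\proofend

The main step is to get the same precision with a coloring. The integer
vector from Lemma~\ref{l:integer} is a sum of $32$ colorings of one and the same
set. We will imitate their effect on $\varphi$ by colorings of $32$ disjoint sets.

\begin{lemma}\label{l:key}
There are absolute constants $M_0$ and $C$ with the following property. Let
$M\ge M_0$, and let $W$ be a $(2,2M)$-balanced set that has an $M$-rich subset.
Then for every real $\tau$ with $|\tau|\le M^{1/3}$ there is a coloring $\chi$ of
$W$ with
$$
N(\chi)\le C\qquad\text{and}\qquad|\varphi(\chi)-\tau|\le C\log^4M .
$$
\end{lemma}

\heading{Proof. }
Put $s:=M^{1/3}$. If $M_0$ is large, then two applications of
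Lemma~\ref{l:sqrt} show that $W$ is $(18,s)$-balanced. So
Lemma~\ref{l:split} applies to the seminorm
$$
\|x\|:=\max\bigl(N(x)/18,\ |\varphi(x)|/s\bigr).
$$
Let $x$ be a coloring of a set $R\subseteq W$ with $N(x)\le1$ and
$\varphi(x)\ge M$, and let $\chi_0$ be a coloring of $W\setminus R$ with
$\|\chi_0\|\le1$.

First we cut $R$ into many pieces. Take a coloring $w$ of $R$ with $\|w\|\le1$, and
put $x^\pm:=\frac12(x\pm w)$. These two colorings have disjoint supports. Choose
$h\ge0$ with $101s\le2^{-h}\varphi(x)<202s$, and note that $2^h>s^2/202$. We split
each of $x^+$, $x^-$ into $2^h$ summands $x_i^+$, $x_i^-$ by Lemma~\ref{l:split},
and we set
$$
p_i:=x_i^++x_i^-,\qquad w_i:=x_i^+-x_i^-,\qquad i=1,2,\ldots,2^h .
$$
Both $p_i$ and $w_i$ are colorings of the same set $P_i$. The $P_i$
partition $R$, and $\sum_iw_i=w$. From $\|p_i-2^{-h}x\|\le2$ and
$\|w_i-2^{-h}w\|\le2$ we get
\begin{equation}\label{e:pieces}
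\varphi(p_i)\ge99s,\qquad N(p_i)\le37,\qquad\|w_i\|\le3 .
\end{equation}

We start with the coloring $\chi_0+w$ of $W$, and we are going to recolor $32$ of
the pieces. The changes of $\varphi$ that are available in $P_i$ are recorded in the set
$$
E_i:=\bigl\{\lfloor\varphi(z-w_i)\rfloor:\ z\text{ a coloring of }P_i,\
\|z\|\le6\bigr\}.
$$
All the $E_i$ together contain at most $18s+2$ integers. Call an integer
\emph{rare} if it belongs to at most $31$ of the $E_i$. At most $31(18s+2)$ of the
sets $E_i$ contain a rare integer, and this is less than $2^h$ if $M_0$ is
large. So we may assume that $E_1$ contains no rare integer.

Let
$$
\sigma:=\tau-\varphi(\chi_0+w)+32\varphi(w_1),\qquad
y:=\frac{\sigma}{\varphi(p_1)}\,p_1 .
$$
By (\ref{e:pieces}) we have $|\sigma|\le3s+96s\le\varphi(p_1)$. Hence
$\|y\|_\infty\le1$, $\varphi(y)=\sigma$, and $\|y\|\le99$. We apply
Lemma~\ref{l:integer} on the set $P_1$ to the vector $y/2$, and we double the result.
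This gives a vector $u$, supported on $P_1$ and with all coordinates even, such
that
$$
\|u\|_\infty\le21,\qquad|\varphi(u)-\sigma|=O(\log^4s),\qquad\|u\|\le99+20 .
$$
(The last inequality uses that the error $O(\log^4s)$ is at most $s$ for large
$M_0$.)

Next, let $\bone$ be the indicator vector of $P_1$. The vector
$u':=\frac12(u+32\cdot\bone)$ has coordinates in $\{0,1,\ldots,32\}$, so
Lemma~\ref{l:split} splits it into $0/1$ vectors $u'_1,\ldots,u'_{32}$.
The vectors $z_\nu:=2u'_\nu-\bone$ are colorings of $P_1$, their sum is $u$, and
$\|z_\nu\|\le\|u\|/32+2\le6$.

Each of the integers $\lfloor\varphi(z_\nu-w_1)\rfloor$ belongs to $E_1$, and
therefore to at least $32$ of the $E_i$. So we can choose, one by one,
\emph{distinct} indices $i_1,\ldots,i_{32}$ and colorings $z'_\nu$ of $P_{i_\nu}$
with $\|z'_\nu\|\le6$ and
$|\varphi(z'_\nu-w_{i_\nu})-\varphi(z_\nu-w_1)|<1$. Then
$$
\chi:=\chi_0+w+\sum_{\nu=1}^{32}(z'_\nu-w_{i_\nu})
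$$
is a coloring of $W$ with $\|\chi\|\le2+32\cdot9$, and thus $N(\chi)=O(1)$.
Finally, $\varphi(\chi)$ differs by at most $32$ from
$\varphi(\chi_0+w)+\varphi(u)-32\varphi(w_1)=\tau+\varphi(u)-\sigma$.
\proofend

\heading{Proof of Theorem~\ref{t:upper}. }
Let $M_1\ge M_0^3$ be a sufficiently large constant, and define $M_{i+1}$ by
$C\log^4M_{i+1}=M_i^{1/3}$. The sequence is increasing and
$M_{i+2}\ge2^{M_i}$, so only $O(\log^*n)$ of its terms are at most~$n$.

Given the set $S$, we remove from it an inclusion-minimal $M_1$-rich set
$R_1$, then from the rest an inclusion-minimal $M_2$-rich set $R_2$, and so on, for
as long as possible. Let $R_1,\ldots,R_k$ be the removed sets and let $W$ be what
remains. An $M$-rich set has at least $M$ elements, and so $k=O(\log^*n)$.

Each $R_i$ is $(2,2M_i)$-balanced. Indeed, a proper subset of $R_i$ is not
$M_i$-rich, so any of its colorings with $N\le1$ has $|\varphi|<M_i$. For $R_i$
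itself, we color all elements but one in this way and the last one arbitrarily.

Let $M$ be the maximum of $|\varphi(x)|$ over all colorings $x$ of subsets of $W$
with $N(x)\le1$. Then $M<M_{k+1}$, the set $W$ is $(1,M)$-balanced, and it has an
$M$-rich subset. If $k=0$, then $M$ is bounded and we are done, so let $k\ge1$.
We claim that $W$ has a coloring with $N=O(1)$ and $|\varphi|\le M_k^{1/3}$. This is
clear for $M<M_0$, and otherwise it follows from Lemma~\ref{l:key} with $\tau=0$.

Now we color $R_k,R_{k-1},\ldots,R_1$, in this order. When we come to $R_i$,
the coloring constructed so far has $\varphi=e$ for some $e$ with
$|e|\le M_i^{1/3}$. We color $R_i$ by Lemma~\ref{l:key} with $\tau=-e$. The new
value of $|\varphi|$ is at most $C\log^4M_i$, which equals $M_{i-1}^{1/3}$ for
$i\ge2$ and is a constant for $i=1$. Each step increases $N$ by at most $C$, and the
theorem follows.
\proofend

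\section{A lattice with large determinant}\label{s:lattice}

We begin the proof of Theorem~\ref{t:lower} with its building block. We need a
sparse integer matrix whose kernel is a code of relative distance close
to~$1$, in a slightly stronger sense than usual. The construction is a variant
of Gallager's low-density codes \cite{Gal63}.

It uses two well-known properties of random bipartite graphs of bounded degree
(see \cite{SS96,HLW06}). They hold for all large $n$ that are divisible by a
suitable constant, and the degree bounds do not depend on~$n$.
\begin{enumerate}
\item[(E1)] For every $\rho>0$ there are $\delta>0$ and a bipartite graph of
bounded degree, with left class $[n]$ and at most $\rho n$ right vertices, such that
for every nonempty $S\subseteq[n]$ with $|S|\le\delta n$, some right vertex has
exactly one neighbor in~$S$.
\item[(E2)] For all $\delta,\rho>0$ there is a bipartite graph of bounded degree,
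with two classes of size $n$, that has an edge between any $\delta n$ left vertices and
any $\rho n$ right vertices.
\end{enumerate}

\begin{lemma}\label{l:code}
For every integer $k\ge2$ there are integers $Q$ and $n_0$ with the following
property, in which $\rho:=1/(6k)$. Let $V$ be a finite set, let $D\ge1$ be an integer,
let $n$ be a multiple of $n_0$ that is large in terms of $k$, $|V|$, and $D$, and let
$\pi_1,\ldots,\pi_D\colon[n]\to V$ be arbitrary maps. Then there is an integer
matrix $G$ with $n$ columns and at most $(1-\rho)n$ rows such that
\begin{enumerate}
\item[\rm(i)] every row and every column of $G$ has $\ell_1$-norm at most $Q$, and
\item[\rm(ii)] if $\xi\in\R^n$ satisfies $G\xi=0$, and if for some $d\in[D]$ and
$f\colon V\to\R$ we have $\xi_i=f(\pi_d(i))$ for at least $n/k$ indices $i$, then
$\xi=0$.
\end{enumerate}
\end{lemma}

\heading{Proof. }
We take $n_0$ divisible by $6k$, and we fix a prime $p>2^{4k}$. The first rows of $G$
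form the $0/1$ adjacency matrix of the graph from (E1). Then we take the graph from (E2),
keep $(1-2\rho)n$ of its right vertices, and add one row for each of them. Its entries at
the neighbors of the vertex are chosen from $\{0,1,\ldots,p-1\}$, uniformly and
independently, and the other entries are $0$. Clearly (i) holds with $Q$ depending
only on~$k$.

If (ii) fails, then there are $d$, a set $S$ of $n/k$ indices, and a nonzero
$\xi\in\ker G$ whose value at $i\in S$ depends only on $\pi_d(i)$. These
are linear conditions on $\xi$ with integer coefficients. So we may take $\xi$ integral
with coprime coordinates, and reduce it modulo $p$ to a nonzero vector of $\F_p^n$.
There are at most $D\,2^np^{|V|}p^{\,n-n/k}$ vectors that can arise in this way.

Fix one of them. If it has at most $\delta n$ nonzero coordinates, then it is not in the
kernel of $G$ modulo $p$, by (E1). Otherwise, by (E2), at least $(1-3\rho)n$ of
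the random rows have a random entry in its support, and it lies in the kernel with
probability at most $p^{-(1-3\rho)n}$. Hence (ii) fails with probability at most
$D\,p^{|V|}2^np^{-n/(2k)}\le D\,p^{|V|}2^{-n}<1$.
\proofend

For such a matrix $G$, let $U\subseteq\R^n$ be the span of its rows, and let
$$
\|y\|_U:=\frac1n\min_{u\in U}\|y-u\|_1,\qquad
\gamma:=\max_{P\subseteq[n]}\ \min\{\|y\|_U:\ y\in\Z^n\text{ odd on }P\}.
$$
The second minimum is attained, since $U$ is a rational subspace. The next lemma is the
determinant bound for the lattice $\Z^n$ modulo $U$. What matters is that its
constants do not depend on $n$, $V$, or~$D$.

\begin{lemma}\label{l:det}
We have $\gamma\ge\gamma_0:=\frac{\rho}{2e}(2Q)^{-1/\rho}$. Moreover, for every
$P\subseteq[n]$ there is $y\in\Z^n$, odd on $P$, with $\|y\|_U\le\gamma$ and
$\|y\|_\infty\le Q+1$.
\end{lemma}

\heading{Proof. }
Let $r:=\dim U^\perp\ge\rho n$, and let $B$ be an $r\times n$ matrix whose rows form an
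orthonormal basis of $U^\perp$. Some rows of $G$ form a basis of $U$, so by Hadamard's
inequality the lattice $U\cap\Z^n$ has determinant at most $Q^n$. The determinant
of the projected lattice $\Lambda:=B\Z^n$ is its reciprocal, and thus
$\det\Lambda\ge Q^{-n}$.

We have $\|y\|_U\le1$ exactly if $By$ lies in the convex hull $K$ of the vectors
$\pm nb_1,\ldots,\pm nb_n$, where the $b_i$ are the columns of $B$. The polytope $K$
is covered by the simplices spanned by $0$ and $r$ of these vectors. Let $I$ run through
the $r$-element subsets of $[n]$, and let $B_I$ be the corresponding submatrix. The
Binet--Cauchy formula gives $\sum_I\det(B_I)^2=\det(BB^T)=1$, and so
$$
\vol K\le\frac{(2n)^r}{r!}\sum_I|\det B_I|
\le\frac{(2n)^r}{r!}\binom nr^{1/2}\le\Bigl(\frac{2e}\rho\Bigr)^r2^n .
$$
By Lemma~\ref{l:round}, the translates of $\gamma K$ by the vectors of $\Lambda$ cover
$\R^r$. Therefore $\gamma^r\vol K\ge Q^{-n}$, and the first claim follows since
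$n/r\le1/\rho$.

For the second claim, take $y$ odd on $P$ and $u=G^T\zeta\in U$ with
$\|y-u\|_1\le\gamma n$. By adding even integers to the coordinates of $y$, we can achieve
$\|y-u\|_\infty\le1$ without increasing $\|y-u\|_1$. By adding the same even integer
combination of the rows of $G$ to both $y$ and $u$, we can further achieve
$\|\zeta\|_\infty\le1$. Then $\|u\|_\infty\le Q$.
\proofend

From now on we write $\eps:=\gamma_0/(Q+2)$. Both $\gamma_0$ and $\eps$ are positive
numbers that depend only on~$k$.

\section{The example}\label{s:example}

Throughout this section an integer $t\ge2$ is fixed, and $\varphi(x)$ denotes the sum
of the coordinates of $x$. The \emph{density} of a subset $F$ of a ground set $V$ is $|F|/|V|$.

A \emph{system} $\CS$ consists of a finite nonempty set $V$, a linear map
$L\colon\R^V\to\R^q$ with a rational matrix, a polyhedral norm $|\cdot|$ on $\R^q$,
and a vector $\omega\in\R^q$ such that $1,\omega_1,\ldots,\omega_q$ are linearly
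independent over $\Q$. It defines the seminorm
$$
N(x):=|Lx-\varphi(x)\omega|
$$
on $\R^V$. Since the norm is polyhedral, $N(x)=\|Ax\|_\infty$ for some real matrix $A$.

The ground set will be refined again and again, each element being replaced by many new
ones. An element that stands for many others can take large integer values, and this leads
to the following notions. For $J,F\subseteq V$, we call $x\in\Z^V$
\emph{$(J,F)$-admissible} if it is odd on $J$ and $|x_v|\le1$ for all $v\notin F$.
We think of the elements of $F$ as \emph{free}, and we put
\begin{align*}
\cost_\CS(J,F)&:=\inf\{N(x):\ x\text{ is $(J,F)$-admissible}\},\\
\low(\CS)&:=\max_{J\subseteq V}\ \inf\{N(x):\ x\in\Z^V\text{ odd on }J,\
|\varphi(x)|\le t\}.
\end{align*}
Thus $\herdisc(A)=\max_J\cost_\CS(J,\emptyset)$, while after appending the row of
ones the hereditary discrepancy is at least $\min(t,\low(\CS))$.

We call $\CS$ \emph{$k$-robust} if for every $F\subseteq V$ of density at least $1/k$,
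the map $x\mapsto(\varphi(x),Lx)$ takes $\R^F$ onto $\R^{1+q}$. A $k$-robust
system is also $k'$-robust for every $k'\le k$. The next lemma is the only place where large
values of $\varphi$ are put to use.

\begin{lemma}\label{l:kill}
If $\CS$ is $k$-robust and $F$ has density at least $1/k$, then $\cost_\CS(J,F)=0$ for
every~$J$.
\end{lemma}

\heading{Proof. }
The map $(\varphi,L)$ is rational and onto, so the image of $\Z^F$ contains
$M\Z^{1+q}$ for some integer $M\ge1$. As $u$ runs through $\Z^F$, the vectors
$Lu-\varphi(u)\omega$ thus include all of $M(\Z^q+\Z\omega)$, and this set is dense in $\R^q$
by Kronecker's theorem. So we can make $N(x)$ arbitrarily small with $x=\bone_J+2u$, where
$\bone_J$ is the indicator vector of~$J$.
\proofend

Now we put one lattice from Section~\ref{s:lattice} on top of a given system.

\begin{lemma}\label{l:level}
Let $\CS$ be a $k$-robust system on $V$, $k\ge2$, let $D\ge1$ be an integer, and let
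$\mu,\eta\in(0,1]$. There is a $k$-robust system $\CS'$ on a set $V'$ with
$$
\low(\CS')\ge\low(\CS)+\mu-2\eta
$$
and with the following property. For all $J',F'\subseteq V'$ there are $J,F\subseteq V$
such that the density $\alpha$ of $F$ is at least the density $\alpha'$ of $F'$, and the
number $\Delta:=\cost_{\CS'}(J',F')-\cost_\CS(J,F)-3\eta$ satisfies
\begin{enumerate}
\item[\rm(a)] $\Delta\le(2\mu/\gamma_0)\min(1,D\alpha)$, and
\item[\rm(b)] $\Delta\le4\mu$, provided that $D\alpha\ge8/\eps$ and
$\alpha'>(1-\eps/4)\alpha$.
\end{enumerate}
\end{lemma}

\heading{Proof. }
There are only finitely many pairs $J,F\subseteq V$. So there is an integer $T\ge1$ such that
each pair has an admissible vector $z$ with $N(z)\le\cost_\CS(J,F)+\eta$ and
$\|z\|_\infty\le T$.

Let $n$ be a large multiple of $n_0|V|^D$. Choose maps
$\pi_1,\ldots,\pi_D\colon[n]\to V$ such that $(\pi_1(i),\ldots,\pi_D(i))$ runs through
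all of $V^D$, taking each value equally often, and let $G$, $U$, and $\gamma$ be as
in Section~\ref{s:lattice}. The new ground set is $V':=[n]\times[D]$. We call the sets
$\{i\}\times[D]$ \emph{lines}, and we call $\{(i,d):\pi_d(i)=v\}$ the \emph{fiber} over $v$.
All fibers have the same size. For $x\in\R^{V'}$, let $\pi x\in\R^V$ be the vector of the sums
of $x$ over the fibers, and let $\sigma x\in\R^n$ be the vector of its sums over the lines.
Note that $\varphi(\pi x)=\varphi(x)$. We define
$$
N'(x):=N(\pi x)+\frac\mu\gamma\,\|\sigma x-\varphi(x)\omega'\|_U ,
$$
where $\omega'\in\R^n$ is so short that
\begin{equation}\label{e:short}
\frac\mu\gamma\,\max(t,T|V|)\,\|\omega'\|_U\le\eta .
\end{equation}
Let $H$ be a rational matrix with independent rows and with kernel $U$. Then $N'$
comes from a system $\CS'$ with the map $L'x:=(L\pi x,H\sigma x)$ and the vector
$(\omega,H\omega')$. The required independence over $\Q$ holds for almost every $\omega'$.

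\smallskip\noindent\emph{Robustness.}
Let $F'\subseteq V'$ have density at least $1/k$, and consider a linear combination of the
coordinates of $(\varphi,L')$ that vanishes on $\R^{F'}$. Its value at the basis vector
$e_{(i,d)}$ has the form $\xi_i-f(\pi_d(i))$. Here $f$ comes from the coordinates of
$(\varphi,L)$, and $\xi\in U^\perp=\ker G$ is a combination of the rows of $H$. For some
$d$ there are at least $n/k$ indices $i$ with $(i,d)\in F'$, and so $\xi=0$ by
Lemma~\ref{l:code}(ii). Then $f$ vanishes at every $v$ whose fiber meets $F'$, and these $v$ have
density at least $1/k$. Since $\CS$ is $k$-robust, the whole combination is trivial.
Hence $\CS'$ is $k$-robust.

\smallskip\noindent\emph{The lower bound.}
Let $J\subseteq V$ attain the maximum in the definition of $\low(\CS)$, and let $P\subseteq[n]$
attain the maximum in the definition of $\gamma$. Start with $P\times\{1\}$, and add or
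remove at most one element in each fiber, so that the resulting set $J'$ meets exactly the
fibers over $J$ in an odd number of elements. Let $x$ be odd on $J'$ with
$|\varphi(x)|\le t$. Then $\pi x$ is odd on $J$, and $\sigma x$ is odd on a set that differs from
$P$ in at most $|V|$ elements. So $N(\pi x)\ge\low(\CS)$ and
$\|\sigma x\|_U\ge\gamma-|V|/n$. Together with (\ref{e:short}) and $\gamma\ge\gamma_0$, this
gives $N'(x)\ge\low(\CS)+\mu-2\eta$ for large~$n$.

\smallskip\noindent\emph{The upper bound.}
Given $J',F'\subseteq V'$, let $J$ consist of those $v$ whose fiber meets $J'$ in an odd number
of elements. Let $F$ consist of those $v$ whose fiber meets $F'$ or contains at least $T$ elements of
$J'$. Clearly $\alpha'\le\alpha$. We put $g:=\min(1,D\alpha)$ in case (a) and $g:=2\gamma$
in case (b). In both cases it suffices to show $\Delta\le2\mu g/\gamma$, and we do this in three
steps.

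\emph{Step 1: for every $S\subseteq J'$ there is an $(S,F')$-admissible vector $x_S$ with
$\|x_S\|_\infty\le Q+3$ and $\|\sigma x_S\|_U\le g+T|V|/n$.}
Let $x$ color the elements of $S$ in each line alternately, so that
$\sigma x\in\{-1,0,1\}^n$. By the definition of $F$ we have $|J'|\le\alpha nD+T|V|$, and at most this
many lines meet $S$. So in case (a) we can take $x_S:=x$.

In case (b), we first check that at most $\eps n$ lines miss $F'$. For a random line, the
number of its elements in the fibers over $F$ has the binomial distribution with parameters $D$ and
$\alpha$. By Chebyshev's inequality, it is below $D\alpha/2$ with probability at most
$4/(D\alpha)\le\eps/2$. Suppose that more than $\eps n$ lines miss $F'$. Then at least $\eps n/2$ of them
have at least $D\alpha/2$ elements over $F$. Since all of $F'$ lies over $F$, we get
$|F'|\le\alpha nD-\eps nD\alpha/4$, contrary to the assumption in~(b).

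Now let $y$ be a vector from Lemma~\ref{l:det} with the same parities as $\sigma x$. In each
line $\{i\}\times[D]$ that meets $F'$, we add the even number $y_i-(\sigma x)_i$ to one free
coordinate of $x$. The resulting vector $x_S$ is admissible, and $\|x_S\|_\infty\le Q+3$. The
vector $\sigma x_S$ differs from $y$ in at most $\eps n$ coordinates, in each by at most $Q+2$. So
$\|\sigma x_S\|_U\le\gamma+(Q+2)\eps\le2\gamma$.

\emph{Step 2: making the fiber sums small.}
Let $\theta:=\eta\gamma_0/(2|V|)$. All the vectors $\pi x_S$ lie in the cube
$[-(Q+3)nD,(Q+3)nD]^V$. We cover it by $q_0$ cubes of side $\theta n$, where $q_0$ does not
depend on $n$, and we label $S$ by a cube containing $\pi x_S$. Lemma~\ref{l:kneser} gives a
partition $J'=S_1\cup S_2\cup R$, where $S_1$ and $S_2$ have the same label and $|R|\le q_0+1$.
The vector $\tilde x:=x_{S_1}-x_{S_2}+\bone_R$ is $(J',F')$-admissible, because $x_S$ vanishes
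outside $S\cup F'$. It satisfies
$$
\|\pi\tilde x\|_1\le\theta n|V|+q_0+1,\qquad
\|\sigma\tilde x\|_U\le2g+\frac{2T|V|+q_0+1}n .
$$

\emph{Step 3: prescribing the fiber sums.}
Let $z$ be $(J,F)$-admissible with $N(z)\le\cost_\CS(J,F)+\eta$ and $\|z\|_\infty\le T$. It has
the same parities as $\pi\tilde x$. We change $\tilde x$ into an admissible vector $x$ with
$\pi x=z$, fiber by fiber. If the fiber over $v$ meets $F'$, we add $z_v-(\pi\tilde x)_v$ to one free
coordinate. Otherwise $\tilde x$ is, on this fiber, a coloring of the elements of $J'$. There are at least
$|z_v|$ of them: for $v\in F$ there are at least $T$, and for $v\notin F$ we have $|z_v|\le1$ and the
parities agree. So we reach the sum $z_v$ by flipping $\frac12|z_v-(\pi\tilde x)_v|$ signs.

Altogether $\|x-\tilde x\|_1=\|z-\pi\tilde x\|_1$, and therefore
$$
\|\sigma x\|_U\le2g+\theta|V|+\frac{3T|V|+2q_0+2}{n}\le2g+\eta\gamma_0
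$$
if $n$ is large, independently of $J'$ and $F'$. Since $|\varphi(x)|=|\varphi(z)|\le T|V|$,
inequality (\ref{e:short}) gives $N'(x)\le\cost_\CS(J,F)+2\mu g/\gamma+3\eta$, as needed.
\proofend

A single step may increase the cost by $2\mu/\gamma_0$, which is much more than the gain $\mu$ in the
lower bound, and $\gamma_0$ tends to $0$ as $k$ grows. The remedy is to make many steps with
slowly changing values of $D$. Then only few of the steps can be expensive at the same time.

\begin{lemma}\label{l:block}
For every $k\ge2$ there is $\beta=\beta(k,t)>0$ with the following property. For every
$k$-robust system $\CS$ on $V$ there is a $k$-robust system $\CS'$ on $V'$ with
$\low(\CS')\ge\low(\CS)+1-1/t$ such that for all $J',F'\subseteq V'$ there are
$J,F\subseteq V$, where the density $\alpha$ of $F$ is at least the density of $F'$, with
$$
\cost_{\CS'}(J',F')\le\cost_\CS(J,F)+
\begin{cases}5+1/t&\text{always},\\ 2/t&\text{if }\alpha\le\beta.\end{cases}
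$$
\end{lemma}

\heading{Proof. }
Let $s:=\lceil42/(\gamma_0\eps)\rceil$ and $\beta:=\gamma_02^{-s}/t$. We apply
Lemma~\ref{l:level} $s^2$ times, with $\mu:=1/s^2$ and $\eta:=1/(3ts^2)$, and with
$$
D_\ell:=2^{\,s-\lceil\ell/s\rceil}
$$
in the $\ell$th application. The bound on $\low(\CS')$ is immediate.

Starting from $J',F'$ and going backwards, we obtain a pair of sets in each of the
intermediate systems. Let $\alpha_\ell$ be the density of the set of free elements in the system created by
the $\ell$th application. Then $\alpha=\alpha_0\ge\alpha_1\ge\cdots\ge\alpha_{s^2}$. Let $\Delta_\ell$
be the number $\Delta$ of the $\ell$th application. The terms $3\eta$ add up to $1/t$, so it remains to
estimate $\sum_\ell\Delta_\ell$. We distinguish three kinds of indices.

First, consider the indices with $D_\ell\alpha_{\ell-1}<8/\eps$. The sequence
$D_\ell\alpha_{\ell-1}$ is nonincreasing, and it drops by a factor of at least $2$ in every $s$ steps.
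So its sum over these indices is at most $16s/\eps$.

Second, consider the indices with $D_\ell\alpha_{\ell-1}\ge8/\eps$ and
$\alpha_\ell\le(1-\eps/4)\alpha_{\ell-1}$, and let $\nu$ be their number. If $\nu\ge1$, then the last of them has
$2^{-s}\le\alpha_{\ell-1}\le(1-\eps/4)^{\nu-1}$. Hence $\nu\le1+4s/\eps\le5s/\eps$.

By Lemma~\ref{l:level}(a), the first two kinds together contribute at most
$(2\mu/\gamma_0)\cdot21s/\eps\le1$. By Lemma~\ref{l:level}(b), each of the remaining indices
contributes at most $4\mu$. So $\sum_\ell\Delta_\ell\le5$.

Finally, if $\alpha\le\beta$, then Lemma~\ref{l:level}(a) gives
$\sum_\ell\Delta_\ell\le s^2(2\mu/\gamma_0)2^{s-1}\beta=1/t$.
\proofend

\heading{Proof of Theorem~\ref{t:lower}. }
The number $\beta$ in Lemma~\ref{l:block} does not depend on the system $\CS$. So we can first
choose integers $k_t:=2$ and, for $b=t,t-1,\ldots,2$,
$$
k_{b-1}:=\max\bigl(k_b,\ \lceil1/\beta(k_b,t)\rceil\bigr).
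$$
Let $\CS_0$ be the system with a single element and with $q=0$. It has $N=0$, and it is $k$-robust for
every $k$. For $b=1,2,\ldots,t$, let $\CS_b$ be obtained from $\CS_{b-1}$ by
Lemma~\ref{l:block} with $k=k_b$. This is possible since $k_b\le k_{b-1}$. We have
$\low(\CS_t)\ge t-1$.

Let $J_t$ be any subset of the ground set of $\CS_t$, and let $F_t:=\emptyset$. Going backwards,
Lemma~\ref{l:block} provides a pair $J_b,F_b$ in each $\CS_b$. Let $b^*$ be the largest $b\ge1$ for
which $F_b$ has density at least $1/k_b$, or $b^*:=0$ if there is no such $b$. Then $b^*<t$, and
$\cost_{\CS_{b^*}}(J_{b^*},F_{b^*})=0$ by Lemma~\ref{l:kill}. The passage to $\CS_{b^*+1}$ increases
the cost by at most $5+1/t$. For $b\ge b^*+2$, the density of $F_{b-1}$ is less than
$1/k_{b-1}\le\beta(k_b,t)$, and so the passage to $\CS_b$ increases the cost by at most $2/t$. Hence
$\cost_{\CS_t}(J_t,\emptyset)\le7$.

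Let $A$ be a matrix for which $7\|Ax\|_\infty$ is the seminorm of $\CS_t$. Then $\herdisc(A)\le1$.
On the other hand, there is a set all of whose colorings $\chi$ have $|\varphi(\chi)|>t$ or
$\|A\chi\|_\infty\ge(t-1)/7$. Since $t$ was arbitrary, the theorem is proved.
\proofend

\heading{Remark. }
We have not estimated the number of columns in this example, and we do not claim that $\log^*n$ is
the right order of growth for matrices. The obstacle to making it a set system lies in the norm
$\|\cdot\|_U$, which is an average over a very large number of coordinates. We use repeatedly that
changing a small fraction of them costs little, and we do not know how to imitate this with $0/1$ rows.

\end{document}
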